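\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{de}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\om}{\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\nablaomega}{\nabla(\om+1)^\om}
\newcommand{\boxomega}{\square(\om+1)^\om}
\DeclareMathOperator{\dom}{dom}

\title{Paracompactness of Monotonically Normal Nabla-Products:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every monotonically normal subspace of a countable nabla product of metrizable
spaces is hereditarily paracompact. Barriga-Acosta and Gartside derived this from
the Balogh--Rudin theorem. Here it is proved from the definitions, by two short
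lemmas and an induction which produces a disjoint open refinement. Stationary sets
and the cardinal $\mathfrak{d}$ play no part.

The rest of their main theorem is also proved in full: Roitman's principle $\Delta$
holds exactly when $\nablaomega$ is monotonically normal, and it implies that
$\boxomega$ is paracompact.
\end{abstract}

\section{Introduction}

Let $X_n$, for $n\in\om$, be spaces. (Spaces are assumed to be Tychonoff.) Giving
$\prod_n X_n$ the topology generated by arbitrary products of open sets yields the
\emph{box product}, $\square_n X_n$. Identifying points that differ in only finitely
many coordinates then yields the \emph{nabla product}, $\nabla_n X_n$.

Whether $\mathsf{ZFC}$ proves that $\boxomega$ is paracompact, or even normal, is an
old problem, surveyed in \cite{RW}. For compact factors, Kunen \cite{Kunen} reduced
paracompactness of the box product to that of the nabla product. Roitman
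\cite{Roitman} isolated a combinatorial principle, $\Delta$, common to the known
consistency proofs, and showed that it makes a large subspace of $\nablaomega$
paracompact. See \cite{BBD} for later work on $\Delta$.

The passage to the whole space is due to Barriga-Acosta and Gartside \cite{BG}.
Their main theorem has three parts.
\begin{itemize}
\item[(I)] If the $X_n$ are metrizable, then every monotonically normal subspace of
$\nabla_n X_n$ is hereditarily paracompact.
\item[(II)] $\Delta$ is equivalent to monotone normality of $\nablaomega$.
\item[(III)] $\Delta$ implies that $\boxomega$ is paracompact.
\end{itemize}
The depth lies in (I). Its proof in \cite{BG} rests on the theorem of Balogh and
Rudin \cite{BR} that a monotonically normal space which is not paracompact contains
a closed copy of a stationary subset of a regular uncountable cardinal $\kappa$.
Such copies are excluded by a computation of tightness when $\kappa\le\mathfrak{d}$,
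and by pressing down along a dominating family when $\kappa>\mathfrak{d}$.

The literature offers two other routes, each through substantial theorems. For
$\nablaomega$, which is homeomorphic to its square, one can quote Gartside's theorem
that a space with monotonically normal square is hereditarily paracompact
\cite{Gartside}. In general, one can combine the result of \cite{BGD} that nabla
powers of metrizable spaces are hereditarily $D$ with the paracompactness of
monotonically normal $D$-spaces (see \cite{BW}).

In Section~\ref{S:metric} we prove (I) without any of these results. The key is
Lemma~\ref{L:pairs}, an application of the triangle inequality. It attaches a single
set to each pair of points of $\nabla_n X_n$, in such a way that the pairs from any
set $Z$ provide a network at every point of $\overline{Z}$. Together with monotone
normality this gives enough clopen sets to build a disjoint refinement directly.

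In Section~\ref{S:Delta} we prove (II), in the parametrized form given in \cite{BG},
and then (III). The proof of (II) is a condensed version of that in \cite{BG}, and
the step from the nabla product to the box product is Kunen's. They are written out
so that no part of the theorem depends on a citation. We also show that the special
case of (I) needed for (III) can be replaced by a one-paragraph argument from
$\Delta$.

Several of the techniques are borrowed. In the terminology of Tkachuk
\cite{Tkachuk}, Lemma~\ref{L:pairs} shows that $\nabla_n X_n$ is monotonically
monolithic. Exploiting such a property by closing off under witnesses, and inducting
on cardinality, is familiar from the theory of $D$-spaces \cite{Gruenhage,Tkachuk}.
Iterating a monotone normality operator, as in Lemma~\ref{L:shrink}, is standard.
The tail suprema in Lemma~\ref{L:pairs} are a metric form of the usual device of
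extending a partial function by its next value, used for instance in \cite{BG,BBD}.

\section{Preliminaries}

\subsection{Box and Nabla Products}

`Almost all' means `all but finitely many', and a star, as in $\le^*$ or $\sub^*$,
allows finitely many exceptions. Let $\pi:\square_n X_n\to\nabla_n X_n$ be the
quotient map. We use the same letter for a sequence and its image under $\pi$. For
non-empty open $U_n\sub X_n$ put $\nabla_n U_n=\pi(\prod_n U_n)$. Then
\begin{equation}\label{E:preimage}
\pi^{-1}(\nabla_n U_n)=\bigcup_{k\in\om}\Big(\prod_{n<k}X_n\times\prod_{n\ge k}U_n\Big)
\end{equation}
is open. So the sets $\nabla_n U_n$ with $x(n)\in U_n$ for all $n$ form an open base
at $x$. Given countably many of them, $\nabla_n U^k_n$ for $k\in\om$, their
intersection contains $\nabla_n\bigcap_{k\le n}U^k_n$. Hence every subspace of
$\nabla_n X_n$ is a \emph{$P$-space}: countable intersections of open sets are open.

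\subsection{Monotone Normality and Neighbornets}

A space is \emph{ultraparacompact} if every open cover is refined by a partition
into open sets. Such a partition is locally finite, so the space is paracompact.

A space is \emph{monotonically normal} if there is an operator $G$ which, for each
open set $U$ and point $x\in U$, gives an open set with $x\in G(x,U)\sub U$, subject
to
\[
G(x,U)\cap G(y,U')\ne\emptyset \implies x\in U' \text{ or } y\in U .
\]
This passes to subspaces: extend each relatively open set to an open set, apply $G$,
and take the trace.

A \emph{neighbornet} $V$ assigns to each point $x$ an open set $V(x)$ containing
$x$. For a set of points $Z$ we write $V(Z)=\bigcup_{x\in Z}V(x)$. We say $V$
\emph{refines} a cover if each $V(x)$ is contained in a member of that cover.

\begin{lemma}\label{L:shrink}
Every open cover of a monotonically normal $P$-space $A$ is refined by a neighbornet
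$V$ such that
\begin{equation}\label{E:closure}
\overline{V(Z)}\sub V(Z)\cup\overline{Z}\qquad\text{for all } Z\sub A .
\end{equation}
In particular, taking $Z=\{x\}$, each $V(x)$ is clopen.
\end{lemma}

\begin{proof}
Let $U_0(x)$ be a member of the cover containing $x$, let
$U_{k+1}(x)=G(x,U_k(x))$, and let $V(x)$ be the open set $\bigcap_k U_k(x)$. Suppose
$z\notin V(Z)\cup\overline{Z}$. For each $x\in Z$ there is a $k$ with
$z\notin U_k(x)$. Since also $x\notin A\setminus\overline{Z}$, the set
$G(z,A\setminus\overline{Z})$ misses $G(x,U_k(x))$, which contains $V(x)$. So
$G(z,A\setminus\overline{Z})$ is a neighborhood of $z$ missing $V(Z)$.
\end{proof}

\section{Nabla Products of Metrizable Spaces}\label{S:metric}

Throughout this section the spaces $X_n$ are metrizable.

\begin{lemma}\label{L:pairs}
There are sets $W(p,q)\sub\nabla_n X_n$, for $p,q\in\nabla_n X_n$, with the
following property. If $Z\sub\nabla_n X_n$, $z\in\overline{Z}$, and $O$ is a
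neighborhood of $z$, then $z\in W(p,q)\sub O$ for some $p,q\in Z$.
\end{lemma}

\begin{proof}
Fix compatible metrics $d_n\le 1$, and a representative of each point of
$\nabla_n X_n$. For points $x,y$ and a sequence of reals $\eps$, define
\[
\rho(x,y)=\Big\langle\,\sup_{m\ge n}d_m\big(x(m),y(m)\big):n\in\om\Big\rangle,
\qquad
B(x,\eps)=\{y:\rho(x,y)\le^*\eps\}.
\]
Then $\rho$ is symmetric and satisfies the triangle inequality term by term. Call
$\eps$ a \emph{radius} if it is non-increasing and all its terms are positive. For a
radius $\eps$, we have $y\in B(x,\eps)$ if and only if $d_n(x(n),y(n))\le\eps(n)$
for almost all $n$. So, as $\eps$ runs over the radii, the sets $B(x,\eps)$ form a
base of (not necessarily open) neighborhoods of $x$. Moreover, distinct points
differ in infinitely many coordinates, so \emph{if $x\ne y$ then $\rho(x,y)$ is
itself a radius}.

Set $W(p,q)=B(q,\rho(p,q))$, and let $Z$, $z$ and $O$ be given. If $z\in Z$, use
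$W(z,z)=\{z\}$. Otherwise take a radius $\eps$ with $B(z,2\eps)\sub O$, and pick
$p\in Z\cap B(z,\eps)$. Then $\delta=\rho(z,p)$ is a radius, so we can pick
$q\in Z\cap B(z,\delta/2)$. The triangle inequality gives
\[
\rho(z,q)\le^*\delta/2\le^*\rho(p,q)\le^*3\delta/2 ,
\]
and therefore $z\in W(p,q)\sub B(z,2\delta)\sub B(z,2\eps)\sub O$.
\end{proof}

\begin{thr}[Barriga-Acosta and Gartside \cite{BG}]\label{T:main}
Every monotonically normal subspace $A$ of $\nabla_n X_n$ is hereditarily
paracompact, and indeed hereditarily ultraparacompact.
\end{thr}

\begin{proof}
The hypothesis passes to subspaces, so it is enough to show that $A$ is
ultraparacompact. We work in $A$. Given an open cover $\mathcal{U}$, take $V$ from
Lemma~\ref{L:shrink}. For $p,q\in A$, let $\varphi(p,q)$ be a point $x\in A$ with
$W(p,q)\cap A\sub V(x)$ if there is one, and let $\varphi(p,q)=p$ otherwise. Call
$Z\sub A$ \emph{$\varphi$-closed} if $\varphi(Z\times Z)\sub Z$.

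\medskip
\noindent\textbf{Claim:} if $Z$ is $\varphi$-closed then $V(Z)$ is clopen.

\smallskip
Let $z\in\overline{Z}$. Lemma~\ref{L:pairs} gives $p,q\in Z$ with
$z\in W(p,q)\cap A\sub V(z)$. So $\varphi(p,q)$ was defined by the first clause, and
$z\in V(\varphi(p,q))\sub V(Z)$. Thus $\overline{Z}\sub V(Z)$, and the Claim follows
from \eqref{E:closure}.

\medskip
We show, by induction on $|Z|$, that if $Z$ is $\varphi$-closed then $V(Z)$ has a
partition into open sets, each contained in a member of $\mathcal{U}$. The case
$Z=A$ is the theorem.

If $Z=\{x_0,x_1,\dots\}$ is countable, take the clopen sets
$V(x_k)\setminus\bigcup_{j<k}V(x_j)$. If $\kappa=|Z|$ is uncountable, write
$Z=\{x_\alpha:\alpha<\kappa\}$, and let $Z_\alpha\sub Z$ be the least
$\varphi$-closed set containing $\{x_\beta:\beta\le\alpha\}$. The union of a chain
of $\varphi$-closed sets is $\varphi$-closed, so by the Claim the sets
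\[
P_\alpha=V(Z_\alpha)\setminus V\Big(\bigcup_{\beta<\alpha}Z_\beta\Big),
\qquad \alpha<\kappa,
\]
are open. They are pairwise disjoint and their union is $V(Z)$. Since
$|Z_\alpha|\le|\alpha|+\aleph_0<\kappa$, each $V(Z_\alpha)$ has a partition of the
required kind. Restrict it to $P_\alpha$, and collect the pieces over all $\alpha$.
\end{proof}

\paragraph{Remark}
A stationary subset of a regular uncountable cardinal is monotonically normal and
not paracompact. So the result of \cite{BG} that no such set embeds in
$\nabla_n X_n$ is now a consequence of Theorem~\ref{T:main}, instead of a step in
its proof.

\section{\texorpdfstring{$\Delta$ and Products of $\om+1$}{Delta and Products of omega+1}}
\label{S:Delta}

\subsection{\texorpdfstring{$\Delta$}{Delta} and Monotone Normality}

Let $\om^{\sub\om}$ be the set of partial functions from $\om$ to $\om$, regarded as
sets of pairs, and let $\om^{\subset\om}$ consist of those with infinite,
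co-infinite domain. For $f\in\baire$, write $x>^*f$ if $x(n)>f(n)$ for almost all
$n\in\dom x$. Partial functions $x$ and $y$ are \emph{compatible} if they agree at
almost all points of $\dom x\cap\dom y$. They \emph{switch} if they are compatible,
but neither $x\sub^*y$ nor $y\sub^*x$.

\begin{de}[\cite{Roitman,BG}]
For $A\sub\om^{\sub\om}$, the principle $\Delta(A)$ asserts that there is a map
$F:A\to\baire$ such that no switching pair $x,y\in A$ satisfies both
$y\setminus x>^*F(x)$ and $x\setminus y>^*F(y)$. Roitman's $\Delta$ is
$\Delta(\om^{\subset\om})$.
\end{de}

View a partial function as a point of $(\om+1)^\om$ by giving it the value $\om$ off
its domain, and let $\nabla(A)$ be the image of $A$ in $\nablaomega$. The set
$\{z:x\sub^*z\}$ is open in $\nablaomega$, and an open base at $x$ is given by
\[
N(x,f)=\{z: x\sub^*z \text{ and } z\setminus x>^*f\},\qquad f\in\baire .
\]
If $x$ and $y$ are compatible, then $x\cup y$ becomes a function after deleting
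finitely many pairs, and so determines a point $x\wedge y$ of $\nablaomega$.

\begin{lemma}\label{L:meet}
Let $F$ witness $\Delta(A)$, let $x,y\in A$, and let $f\ge F(x)$ and $g\ge F(y)$. If
$N(x,f)$ meets $N(y,g)$, then $y\in N(x,f)$ or $x\in N(y,g)$.
\end{lemma}

\begin{proof}
Let $z$ lie in both sets. Then $x,y\sub^*z$, so $x$ and $y$ are compatible. As
$y\setminus x\sub^*z\setminus x$ we have $y\setminus x>^*f$, and likewise
$x\setminus y>^*g$. Hence $x$ and $y$ do not switch. So either $x\sub^*y$, and then
$y\in N(x,f)$, or $y\sub^*x$, and then $x\in N(y,g)$.
\end{proof}

\begin{thr}[Barriga-Acosta and Gartside \cite{BG}]\label{T:Delta}
Let $A\sub\om^{\sub\om}$.

(1) $\Delta(A)$ implies that $\nabla(A)$ is monotonically normal and hereditarily
(ultra)paracompact.

(2) Suppose $x\wedge y\in\nabla(A)$ for all compatible $x,y\in A$. Then monotone
normality of $\nabla(A)$ implies $\Delta(A)$.

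In particular, $\Delta$ is equivalent to monotone normality of $\nablaomega$.
\end{thr}

\begin{proof}
(1) Let $F$ witness $\Delta(A)$, and fix a representative in $A$ of each point of
$\nabla(A)$. For $U$ open in $\nabla(A)$ and $x\in U$, put
$G(x,U)=N(x,f)\cap\nabla(A)$, where $f\ge F(x)$ is large enough that this set lies
in $U$. By Lemma~\ref{L:meet}, $G$ is a monotone normality operator. Now apply
Theorem~\ref{T:main}.

(2) Let $G$ be a monotone normality operator for $\nabla(A)$. For $x\in A$ put
$T(x)=\{z\in\nabla(A):x\sub^*z\}$, and choose $F(x)$ with
$N(x,F(x))\cap\nabla(A)\sub G(x,T(x))$. If $x,y\in A$ switch, then $x\notin T(y)$
and $y\notin T(x)$, so $G(x,T(x))$ and $G(y,T(y))$ are disjoint. But if
$y\setminus x>^*F(x)$ and $x\setminus y>^*F(y)$, then both would contain
$x\wedge y$. So $F$ witnesses $\Delta(A)$.

Finally, a partial function with finite or cofinite domain switches with nothing. So
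$\Delta$ is equivalent to $\Delta(\om^{\sub\om})$, and we apply (1) and (2) with
$A=\om^{\sub\om}$.
\end{proof}

\subsection{The Box Product}

\begin{coro}[\cite{BG}]\label{C:box}
Under $\Delta$, the space $\boxomega$ is (ultra)paracompact.
\end{coro}

\begin{proof}
By Theorem~\ref{T:Delta}, $\nablaomega$ is ultraparacompact. We lift this to the box
product, following Kunen \cite{Kunen}. Products of clopen sets are clopen and form a
base, so consider a cover $\mathcal{U}$ by such boxes.

Fix $x\in\boxomega$. For each $k$, the compact set
$(\om+1)^k\times\prod_{n\ge k}\{x(n)\}$ is covered by finitely many members of
$\mathcal{U}$, all meeting it. For $n\ge k$, let $U^k_n$ be the intersection of
their $n$th sides, an open set containing $x(n)$. The same finitely many boxes cover
$(\om+1)^k\times\prod_{n\ge k}U^k_n$. Put $O_x=\nabla_n\bigcap_{k\le n}U^k_n$. By
\eqref{E:preimage}, countably many members of $\mathcal{U}$ cover $\pi^{-1}(O_x)$.

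Refine the cover of $\nablaomega$ by the sets $O_x$ to an open partition, and pull
it back by $\pi$. Each resulting piece $P$ is covered by some
$C_0,C_1,\ldots\in\mathcal{U}$, and so is partitioned by the open sets
$(P\cap C_k)\setminus\bigcup_{j<k}C_j$.
\end{proof}

\subsection{A Shortcut for \texorpdfstring{$\om+1$}{omega+1}}

Corollary~\ref{C:box} uses only that $\Delta(A)$ makes $\nabla(A)$ ultraparacompact.
This can be read off from Lemma~\ref{L:meet}, with no appeal to monotone normality
or to Theorem~\ref{T:main}. The rank below imitates the derivation of $\Delta$ from
a scale (see \cite{Roitman,BBD}), except that any enumeration of $\baire$ will do.
Compare also the use of up-sets in \cite{BGD}.

\begin{proof}[Second proof that $\Delta(A)$ makes $\nabla(A)$ ultraparacompact]
Let $F$ witness $\Delta(A)$, and again fix representatives in $A$. Enumerate
$\baire=\{h_\alpha:\alpha<\mathfrak{c}\}$, and let $r(x)$ be the least $\alpha$ with
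$x\sub^*h_\alpha$. Refine a given open cover by a neighbornet
$V(x)=N(x,f_x)\cap\nabla(A)$, where $f_x\ge\max(F(x),h_{r(x)})$.

If $y\in V(x)$ and $y\ne x$, then $r(x)<r(y)$. Indeed $x\sub^*y$ gives
$r(x)\le r(y)$, and $y\not\sub^*h_{r(x)}$ because $y\setminus x$ is infinite and
$y\setminus x>^*h_{r(x)}$.

By recursion on $r(y)$, \emph{keep} the point $y$ unless it lies in $V(x)$ for some
kept $x$ with $r(x)<r(y)$. The sets $V(x)$, for kept $x$, cover $\nabla(A)$. If $x$
and $y$ are distinct kept points, then $y\notin V(x)$ and $x\notin V(y)$ by the
previous paragraph. So $V(x)\cap V(y)=\emptyset$, by Lemma~\ref{L:meet}.
\end{proof}

\section{Open Problems}

Nothing above decides Roitman's question of whether $\Delta$ is a theorem of
$\mathsf{ZFC}$. However, the proof that $A$ is ultraparacompact in
Theorem~\ref{T:main} uses monotone normality only to obtain \eqref{E:closure}.
Conversely, an open partition gives a neighbornet satisfying \eqref{E:closure}, by
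sending each point to its piece. So the following asks precisely whether
$\nablaomega$ is provably ultraparacompact.

\begin{ques}
Is it true in $\mathsf{ZFC}$ that every open cover of $\nablaomega$ is refined by a
neighbornet $V$ such that $\overline{V(Z)}\sub V(Z)\cup\overline{Z}$ for all $Z$?
\end{ques}

\end{document}
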